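\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The optimal lower bound for the cop number of graphs of high girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(\delta,g)$ be the least cop number of a graph with minimum degree at least $\delta$ and girth at least $g$, and let $t=\lfloor\frac{g-1}{4}\rfloor$. Bradshaw, Hosseini, Mohar, and Stacho proved that $f(\delta,g)>\frac{1}{et}(\delta-1)^t$. We double this bound when $g\equiv 0,3 \pmod 4$. More precisely, we prove that $f(\delta,g)>\alpha_g(\delta-1)^t$ for an explicit constant $\alpha_g$, and we show that $\alpha_g$ is best possible for every $g\ge5$. We also prove that $f(\delta,g)=\Theta(\frac1t(\delta-1)^t)$ uniformly in $\delta\ge3$ and $g\ge5$. This confirms the conjecture of the same authors that $\frac14g$ is the optimal exponent, for which the previous upper bound was $\frac38g$.
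\end{abstract}

\maketitle

\section{Introduction}

The \emph{game of cops and robbers} is played on a finite connected graph $G$. A team of cops chooses starting vertices, and then a robber chooses one. The two sides move alternately, with full information, and in a move each piece may cross one edge or stay where it is. The cops win if one of them ever shares a vertex with the robber. The game goes back to Quilliot \cite{Quilliot} and to Nowakowski and Winkler \cite{NW}. The \emph{cop number} $c(G)$, defined by Aigner and Fromme \cite{AF}, is the least number of cops who can force a win.

A graph with large degrees and no short cycles has large cop number, and we ask how large it must be. For $\delta\ge3$ and $g\ge5$, let $f(\delta,g)$ be the minimum of $c(G)$ over all finite connected graphs with minimum degree at least $\delta$ and girth at least $g$. Throughout the paper,
$$q=\delta-1\qquad\text{and}\qquad t=\lfloor (g-1)/4\rfloor .$$
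Aigner and Fromme \cite{AF} showed that $f(\delta,5)\ge\delta$, and Frankl \cite{Frankl} obtained a lower bound of roughly $q^{g/8}$. The best known lower bound is that of Bradshaw, Hosseini, Mohar, and Stacho \cite{BHMS}:
\begin{equation}\label{eq:BHMS}
 f(\delta,g)>\frac{1}{et}\,q^t .
\end{equation}
They used Ramanujan graphs to show that no bound of the form $\Omega(q^{cg})$ holds with $c>\frac38$, and they conjectured that $\frac14$ is the optimal value of $c$. They noted that this would follow from Meyniel's conjecture, that $c(G)=O(\sqrt n\,)$ for graphs of order $n$, together with the existence of graphs of girth $g$ and order $q^{(1/2+o(1))g}$. Clow \cite{Clow}, extending an argument of Frankl, showed that the second assumption is enough. Very recently, Erde \cite{Erde} proved Meyniel's conjecture up to polylogarithmic factors for graphs of polylogarithmic diameter. These upper bounds are all in terms of the order. To reach the exponent $\frac14g$ they need graphs close to the Moore bound, which are not known to exist.

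We determine the optimal form of \eqref{eq:BHMS} unconditionally. For an integer $s\ge1$, let
$$\kappa(s)=\max_{0\le y\le1}(1-y)y^{s-1}=\frac1s\Bigl(1-\frac1s\Bigr)^{s-1},$$
where $\kappa(1)=1$, and define
$$
\alpha_g=\begin{cases}
\kappa(t)&\text{if } g\in\{4t+1,4t+2\},\\
2\kappa(t)&\text{if } g\in\{4t+3,4t+4\}\text{ and $t$ is even},\\
\kappa\bigl(\frac{t+1}{2}\bigr)&\text{if } g\in\{4t+3,4t+4\}\text{ and $t$ is odd}.
\end{cases}
$$
Thus $\alpha_g=1$ for $5\le g\le 8$, and $\alpha_g=\frac14,\frac12,\frac4{27},\frac14$ for $g=9,11,13,15$. Our first theorem strengthens \eqref{eq:BHMS}.

\begin{theorem}\label{thm:lower}
For all $\delta\ge3$ and $g\ge5$, we have $f(\delta,g)>\alpha_g(\delta-1)^t$. In particular, a connected graph with girth at least $4t+3$ and minimum degree $\delta$ has cop number greater than $\frac{2}{et}(\delta-1)^t$.
\end{theorem}

When $g\in\{4t+1,4t+2\}$, the constant $\kappa(t)$ is implicit in the proof of \eqref{eq:BHMS} in \cite{BHMS}. In the other two residue classes it is new for $t\ge2$. Our main result is that none of these constants can be increased.

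\begin{theorem}\label{thm:sharp}
For every fixed $g\ge5$, we have $f(\delta,g)=(\alpha_g+o(1))\,\delta^t$ as $\delta\to\infty$.
\end{theorem}

The same construction gives the correct order of magnitude over the whole range, including fixed degree and growing girth.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that $f(\delta,g)\le\frac Ct(\delta-1)^t$ for all $\delta\ge3$ and $g\ge5$.
\end{theorem}

Hence the optimal exponent is $\frac14g$ for every $\delta\ge3$, as conjectured in \cite{BHMS} (see also \cite[Conjecture 1.4]{Clow}), and even the factor $\frac1t$ in \eqref{eq:BHMS} is necessary.

Our examples avoid the Moore bound by being very large and having some vertices of very large degree. We cut a regular graph into trees, called tiles, and add new vertices, called hubs, each joined to many tiles that lie far apart. One cop can guard a hub together with all of its tiles. (Guarding balls of radius about $\frac14g$ is also the method of \cite{Frankl,Clow}.) Assigning tiles to hubs is a coloring problem, and in a suitable covering graph it needs no more colors than it does in a tree. This accounts for the factor $q^t$. The constant $\alpha_g$ comes from guarding the tiles in stages: as the robber's territory shrinks, so does its rate of growth, and fewer cops are needed to enclose it.

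We prove Theorem \ref{thm:lower} in Section \ref{sec:lower}. In Section \ref{sec:covers}, we build the covering graphs. In Section \ref{sec:upper}, we add the hubs and prove Theorems \ref{thm:sharp} and \ref{thm:uniform}.

\section{The lower bound}\label{sec:lower}

As in \cite{BHMS}, the robber never turns back and always moves in a direction of least weight. Similar weights appear in Miller's work on forbidden words \cite{Miller}. There are two new ingredients. When $g\ge4t+3$, a cop cannot make fresh threats in two consecutive rounds. To use this fact optimally, we let the weights depend on the history of the game.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By concavity of the logarithm,
$$-\ln\kappa(s)=\int_{s-1}^s(1+\ln x)\,dx<1+\ln\bigl(s-\tfrac12\bigr).$$
Hence $\alpha_g>\frac2{et}$ when $g\in\{4t+3,4t+4\}$, and the second statement follows from the first. If $t=1$, the first statement follows from $f(\delta,5)\ge\delta$. So let $t\ge2$, let $G$ have girth at least $g$ and minimum degree at least $\delta$, and suppose that there are $N\le\alpha_gq^t$ cops.

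As $G$ is connected, cops who can win at all can win from every position. We may therefore start with all cops on a vertex $v_0$ and the robber on a neighbor $v_1$. At \emph{time} $s\ge1$, the robber is at $v_s$ and is about to move to a neighbor $v_{s+1}\ne v_{s-1}$. A \emph{route} to a cop at time $s$ is a path of length at most $2t$ from $v_s$ to that cop whose first edge is not $v_sv_{s-1}$. Since $g>4t$, each cop has at most one route, and there are no routes at time $1$.

Let $P'$ be a route at time $s+1$. Put the edge $v_sv_{s+1}$ in front of $P'$, and undo the cop's last move by adding or deleting at most one edge at the far end. We obtain a path $P$ that starts with $v_sv_{s+1}$ and ends at the cop's position at time $s$, and the lengths satisfy $\|P'\|\le\|P\|\le\|P'\|+2$. If $\|P\|\le2t$, then $P$ is a route at time $s$, and we say that $P'$ \emph{continues} it. Otherwise we call $P'$ \emph{new}, and then $\|P'\|\ge2t-1$. If $P'$ is new and $g\ge4t+3$, then the cop had no route at time $s$, since the union of that route and $P$ would contain a cycle of length at most $4t+2$. So the number $N_s$ of new routes at time $s$ satisfies
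\begin{equation}\label{eq:rate}
N_s\le N,\qquad\text{and}\qquad N_s+N_{s+1}\le N\quad\text{if } g\ge4t+3 .
\end{equation}

For each new route at time $s$, the path formed by its first $t$ edges is \emph{forbidden at time $s$}. The robber \emph{completes} this path if it equals $v_sv_{s+1}\cdots v_{s+t}$. We claim that he is captured only if he completes a forbidden path. If he is captured on $v_{s+1}$, then some cop has a route of length at most $2$ at time $s$, starting with $v_sv_{s+1}$. Trace this route back to a new route $Q$ at a time $r\le s$. Its length drops by at most $2$ per round, so $s-r\ge t-1$. For $0\le i<t$, the route at time $r+i$ starts with $v_{r+i}v_{r+i+1}$. It arises from $Q$ by deleting $i$ edges at the front and adding or deleting at most $i$ edges at the far end. As $\|Q\|-i\ge i+1$, its first edge is edge number $i+1$ of $Q$. This proves the claim.

Next, we choose $\gamma>0$ so that the numbers $u_s=\gamma N_sq^{-t}$, with $u_s=0$ for $s\le1$, always satisfy
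\begin{equation}\label{eq:window}
\prod_{i=s-t+1}^{s}(1+u_i)\le\gamma .
\end{equation}
If $g\le4t+2$ or $t$ is even, let $\gamma=(\frac t{t-1})^t$. By \eqref{eq:rate}, any $t$ consecutive terms $u_i$ have mean at most $\gamma\kappa(t)=\frac1{t-1}$, and \eqref{eq:window} follows from the AM--GM inequality.

Otherwise $g\ge4t+3$ and $t=2n-1$ with $n\ge2$. Let $U=\frac1{n-1}$ and $\gamma=(1+U)^n$, so that $u_i+u_{i+1}\le\gamma\kappa(n)=U$. Write the $t$ terms in \eqref{eq:window} as $x_1,y_1,x_2,\dots,y_{n-1},x_n$, and put $d_i=U-x_i\ge0$. Then $y_i\le\min\{d_i,d_{i+1}\}$. Choose $j$ with $d_j$ largest. Using $y_i\le d_i$ for $i<j$ and $y_i\le d_{i+1}$ for $i\ge j$, we get
$$\sum_i y_i\le\sum_{i\ne j}d_i\le\Bigl(1-\frac1n\Bigr)\sum_i d_i=\frac1{1+U}\sum_i d_i .$$
Now \eqref{eq:window} follows by summing the inequalities $\ln(1+x_i)\le\ln(1+U)-\frac{d_i}{1+U}$ and $\ln(1+y_i)\le y_i$.

Let $\Phi_s=\prod_{i\le s}(1+u_i)$. A path forbidden at time $r$ has \emph{weight} $\gamma\Phi_{r-1}q^{-j}$ if the robber has followed it since time $r$ and $j$ of its edges remain. It has weight $0$ once he has left it. Counted with multiplicity, the paths forbidden at time $s$ add $u_s\Phi_{s-1}=\Phi_s-\Phi_{s-1}$ to the total weight. The robber has at least $q$ available edges, and he takes one for which the paths proceeding along it carry at most a $\frac1q$ fraction of the total weight. This move does not increase the total. Hence, after his move at time $s$, the total weight is at most $\Phi_s-1$. A path completed by that move would have been forbidden at time $s-t+1$, so by \eqref{eq:window} it would have weight $\gamma\Phi_{s-t}\ge\Phi_s$. This is impossible, and so the robber is never captured.
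\end{proof}

\section{Tiled graphs and their covers}\label{sec:covers}

Fix $\delta\ge3$ and $t\ge1$, together with integers $\rho\in\{t-1,t\}$, $1\le m\le\rho$, and $k\ge1$. We write $[n]=\{1,\dots,n\}$. Let $\beta_r$ be the number of vertices in a ball of radius $r$ in the $\delta$-regular tree, so that $q^r\le\beta_r\le3q^r$. A \emph{cover} of a graph $R$ is a finite graph with a homomorphism onto $R$ that is bijective on every neighborhood. The preimage of a subtree of $R$ is a disjoint union of copies of that subtree, called its \emph{lifts}. Graphs in this section need not be connected.

A \emph{tiled graph} is a finite $\delta$-regular graph $R$ of girth greater than $10t$, properly colored black and white, whose vertex set is partitioned into \emph{tiles}. Each tile induces a copy of the ball of radius $\rho$ in the $\delta$-regular tree, and it is given the color of its center. Edges between different tiles are \emph{cross edges}. They join leaves of tiles of opposite colors. A cover of a tiled graph is tiled by the lifts of the tiles.

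Tiled graphs exist. Take two groups of $q$ copies of the ball, and for each leaf, place a $K_{q,q}$ between its copies in the two groups. This graph has all the required properties except large girth. Now, any graph $(V,E)$ has a cover on $V\times\mathbb F_2^E$ in which $(x,z)$ is adjacent to $(y,z+\mathbf 1_{xy})$ for each $xy\in E$. A cycle in this cover projects to a closed non-backtracking walk that uses every edge an even number of times. So this operation at least doubles the girth, and we repeat it as often as needed.

The \emph{height} of a vertex is $\rho$ minus its distance from the center of its tile. A vertex is \emph{low} if its height is less than $m$ and \emph{high} otherwise. A path is \emph{low} if all of its vertices are low. A path \emph{enters} a tile when it follows a cross edge into that tile. A tile $T$ is \emph{visible} from $x$ if $\dist(x,T)\le t$, and then $P(x,T)$ denotes the unique shortest path from $x$ to $T$. Every ball of radius $3t+1$ in $R$ induces a tree, so our arguments about visible tiles take place in a tree.

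We \emph{mark} either all of the tiles or only the white ones. For a marked tile $T$, the path $P(x,T)$ is \emph{thin} if it is low, its length is greater than $t-m$, and its last $t-m+1$ edges enter fewer than $k$ marked tiles. The \emph{zone} $Z(T)$ of a tile $T$ consists of all $x$ such that $\dist(x,T)\le t-m$ or $P(x,T)$ is thin. If $x\in Z(T)$, then all of $P(x,T)$ lies in $Z(T)$, so each zone induces a tree. Let $K$ be the largest number of zones that share a vertex, and let $\theta$ be the largest number of thin paths that start at one vertex. Then
\begin{equation}\label{eq:K}
K\le\min\{\beta_t,\ \beta_{t-m}+\theta\}.
\end{equation}

Our covers come from the next lemma. It is an instance of the voltage construction of Gross and Tucker \cite{GT}, used here to glue local colorings in the spirit of Leighton's theorem \cite{Leighton}.

\begin{lemma}\label{lem:cover}
Let $(S_T)$ be a finite family of induced subtrees of a finite graph $R$, and let $\Pi$ be a group of permutations of a finite set $\Omega$. For each vertex $x$, let $\varphi_x\colon\{T:x\in S_T\}\to\Omega$ be an injection. For each edge $xy$, let $\pi_{xy}=\pi_{yx}^{-1}\in\Pi$ satisfy $\pi_{xy}\varphi_x(T)=\varphi_y(T)$ whenever $x,y\in S_T$. Consider the cover on $V(R)\times\Pi$ in which $(x,\sigma)$ is adjacent to $(y,\sigma\pi_{yx})$ for each edge $xy$. Then $\sigma\varphi_x(T)$ has the same value at all vertices $(x,\sigma)$ of a lift of $S_T$, and distinct lifts with the same value are disjoint.
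\end{lemma}

\begin{proof}
Along an edge of a lift of $S_T$, we have $\sigma\pi_{yx}\varphi_y(T)=\sigma\varphi_x(T)$. Two lifts of the same $S_T$ are disjoint. If lifts of $S_T$ and $S_{T'}$ with $T\ne T'$ share a vertex $(x,\sigma)$, then their values differ because $\sigma\varphi_x$ is injective.
\end{proof}

We also use two standard probabilistic tools (see \cite{Hoeffding,AS}). By Hoeffding's inequality, a sum of at most $M$ independent indicator variables exceeds its mean by more than $z$ with probability at most $\exp(-2z^2/M)$. By the Lov\'asz Local Lemma, finitely many events can all be avoided if each has probability at most $p$, each is mutually independent of all but at most $d$ of the others, and $ep(d+1)\le1$.

\begin{proposition}\label{prop:cover}
Let $R$ be a tiled graph, let $M=\beta_m$, and suppose that $M^{1/3}\ge7t\ln q$. Put
$$J=\lfloor M^{1/9}\rfloor\qquad\text{and}\qquad B=KM\bigl(\kappa(k)+4M^{-1/9}\bigr).$$
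Then $R$ has a cover in which each tile has a \emph{class} in $[K]$, a \emph{name}, and a \emph{label}. Marked tiles have labels in $[J]$, unmarked tiles have label $J+1$, and the following hold.
\begin{enumerate}
\item[(i)] Tiles with the same name have the same class.
\item[(ii)] Distinct tiles are at distance greater than $2(t-m)$ if they have the same class, and at distance greater than $2t$ if they have the same name.
\item[(iii)] Let $L_j$ be the subgraph induced by the low vertices of the tiles with label at least $j$. If $j\in[J]$ and $X$ is a component of $L_j$, then at most $B$ names occur on the tiles of label at most $j$ that meet $X$ or have a neighbor in $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: classes.} Apply Lemma \ref{lem:cover} with $S_T=Z(T)$, with $\Omega=[K]$, and with $\Pi$ the full symmetric group. The injections $\varphi_x$ are arbitrary, and the $\pi_{xy}$ exist because a bijection between two subsets of $\Omega$ extends to a permutation. The zones of the cover are the lifts of the zones of $R$. We let the class of a tile be the value of its zone, and we replace $R$ by the cover. Tiles of the same class now have disjoint zones. This gives the first part of (ii), which persists in any further cover.

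\medskip
\emph{Step 2: labels.} Give the marked tiles independent uniform labels from $[J]$. If $T$ is visible from $x$, its \emph{type at $x$} is the following pair $(a,b)$. The entry $a$ is the label of $T$. If $T$ is unmarked or $P(x,T)$ is not low, then $b=0$. Otherwise, list the last $k-1$ marked tiles that $P(x,T)$ enters before $T$, or all of them if there are fewer. Then $b$ is the least label on this list, with $b=J$ if the list is empty.

For $a,b\in[J]$, let $p(a,b)$ be the probability of type $(a,b)$ when $T$ is marked, the path is low, and the list has $k-1$ members. For $j\in[J]$ and $y=1-\frac{j-1}J$, we have
\begin{equation}\label{eq:kappa}
\sum_{a\le j\le b}p(a,b)=\frac jJ\,y^{k-1}\le(1-y)y^{k-1}+\frac1J\le\kappa(k)+\frac1J .
\end{equation}

Fix a vertex $x$ and a class $i$. Let $\mathcal F$ be the set of marked tiles $T$ of class $i$, visible from $x$, such that $P(x,T)$ is low and $x\notin Z(T)$. For each $T\in\mathcal F$, the zone $Z(T)$ contains a vertex within distance $m$ of $x$. These zones are disjoint, so $|\mathcal F|\le M$. Since $P(x,T)$ is not thin, the type of $T$ is determined by the labels of the last $k$ marked tiles that this path enters, and it enters each of them at a vertex of $Z(T)$. All of the paths from $x$ that enter a given tile do so at the same vertex. Hence these sets of $k$ tiles are disjoint for different $T\in\mathcal F$, and the types of the members of $\mathcal F$ are independent, with distribution $p$.

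Let $E_x$ be the event that, for some class $i$ and some $a,b\in[J]$, more than $Mp(a,b)+M^{2/3}$ members of $\mathcal F$ have type $(a,b)$. By Hoeffding's inequality, and since $K\le\beta_t$ and $J^2\le M\le\beta_t$,
$$\Pr(E_x)\le KJ^2\exp(-2M^{1/3})\le9q^{2t}q^{-14t}.$$
The event $E_x$ depends only on the labels of the tiles visible from $x$. It is therefore mutually independent of the events $E_{x'}$ with $\dist(x,x')>4t$. As $e\beta_{4t}\cdot9q^{-12t}\le27e\,q^{-8t}<1$, the Local Lemma gives a labeling for which no $E_x$ occurs. We fix this labeling, and we define
$$n(a,b)=\lfloor Mp(a,b)+M^{2/3}\rfloor+1\quad(a,b\in[J]),\qquad n(a,0)=\beta_t\quad(a\in[J+1]).$$
A vertex lies in at most one zone of each class. So, for every vertex $x$, at most $n(a,b)$ visible tiles of any one class have type $(a,b)$ at $x$.

\medskip
\emph{Step 3: names.} Let $\Omega$ be a set of \emph{slots}, with $n(a,b)$ slots of class $i$ and type $(a,b)$ for every class $i$ and every type $(a,b)$. Let $\Pi$ be the group of permutations of $\Omega$ that preserve classes. Let $S_T$ be the subtree induced by the vertices from which $T$ is visible. By Step 2, we may choose injections $\varphi_x$ that send each visible tile to a slot with the same class and with the type that the tile has at $x$.

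Consider an edge $xy$. If $x$ or $y$ is high, let $h=0$. Otherwise, let $h$ be the least label of a tile containing $x$ or $y$. Partition $\Omega$ into \emph{blocks} according to the class, the entry $a$, and the value of $\min\{b,h\}$. We claim that if $x,y\in S_T$, then $\varphi_x(T)$ and $\varphi_y(T)$ lie in the same block. This is clear if $h=0$ or if $x,y\in T$. Otherwise, $x$ and $y$ are low, and we may assume that $P(x,T)$ is the edge $xy$ followed by $P(y,T)$. Then $b=0$ at both vertices or at neither. In the second case, the list at $x$ is the list at $y$, possibly with the tile containing $y$ added. That tile has label at least $h$, so adding it does not change $\min\{b,h\}$. This proves the claim. We may therefore choose $\pi_{xy}=\pi_{yx}^{-1}$, as required by Lemma \ref{lem:cover}, so that it maps each block to itself.

Take the resulting cover. Each lift of a tile $T$ inherits the class and the label of $T$, and its name is the value of the lift of $S_T$ that contains it. The name of a tile is a slot of the same class as the tile, which gives (i). The $t$-neighborhoods of distinct tiles with the same name are disjoint, which completes (ii).

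For (iii), let $A_j$ be the set of slots whose types satisfy $a\le j\le b$. If $xy$ is the projection of an edge of $L_j$, then $h\ge j$. So $A_j$ is a union of blocks, and $\pi_{yx}(A_j)=A_j$. It follows that the set $\sigma(A_j)$ is the same for all vertices $(x,\sigma)$ of $X$. Now consider a tile of label $a\le j$ that contains or is adjacent to a vertex $(x,\sigma)$ of $X$. Its projection $T$ has type $(a,J)$ at $x$, so its name $\sigma\varphi_x(T)$ lies in $\sigma(A_j)$. Finally, by \eqref{eq:kappa},
\[
|A_j|\le K\Bigl(M\kappa(k)+\frac MJ+2J^2M^{2/3}\Bigr)\le B. \qedhere
\]
\end{proof}

\section{Upper bounds in terms of girth}\label{sec:upper}

A cop \emph{guards} a subgraph if she captures the robber on her next move whenever he is in it. A subgraph is \emph{isometric} if distances within it equal distances in the whole graph. We use the following result of Ball et al.\ \cite{Ball}, which extends the lemma of Aigner and Fromme on isometric paths.

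\begin{lemma}[\cite{Ball}]\label{lem:guard}
Let $Q$ be an isometric subtree of a finite connected graph. After finitely many moves, one cop can guard $Q$ for the rest of the game.
\end{lemma}

Note that a subtree whose diameter is at most half the girth is isometric, since a shortcut would create a cycle shorter than the girth.

\begin{proposition}\label{prop:hubs}
Assume the hypotheses of Proposition \ref{prop:cover}.
\begin{enumerate}
\item[(a)] If $\rho=t$, then $f(\delta,4t+4)\le2K+2B+1$. If, in addition, only the white tiles are marked, then $f(\delta,4t+4)\le2K+B+1$.
\item[(b)] If $\rho=t-1$ and $m=1$, then $f(\delta,4t+2)\le K+B+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ now denote the cover given by Proposition \ref{prop:cover}. In case (a), we split each class and each name in two according to the color of the tile. There are then at most $K'=2K$ classes, and (i) and (ii) still hold. Property (iii) holds with $B'=2B$ in place of $B$, or with $B'=B$ if only the white tiles are marked. In case (b), we let $K'=K$ and $B'=B$. We will construct a graph on which $K'+B'+1$ cops win.

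\medskip
\emph{The graph.} Take disjoint copies $R_w$ of $R$, one for each word $w$ of length $m+1$ over $[2\delta]$. For each name $\nu$ in use, take a complete $2\delta$-ary tree $U_\nu$ of depth $m$. Its leaves, which we call \emph{hubs}, are indexed by the words of length $m$. Join the hub of $U_\nu$ with index $w'$ to the center of every tile named $\nu$ in each of the $2\delta$ copies $R_{w'l}$, $l\in[2\delta]$. For each class $i$ in use, identify the roots of the trees $U_\nu$ belonging to names of class $i$ into one vertex $z_i$. The added vertices induce a forest $F$, and each of them has degree at least $2\delta$ in the whole graph. Each center has exactly one neighbor in $F$.

\medskip
\emph{The girth.} A cycle that avoids $F$ has length greater than $10t$. If a cycle meets $F$, then deleting its vertices in $F$ leaves one or more paths. Each of these joins the centers of two distinct tiles $T$ and $T'$ in one copy of $R$, and so has length at least $2\rho+\dist(T,T')\ge2\rho+1$. If there are two or more such paths, then the cycle has length at least $2(2\rho+3)=4\rho+6$.

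If there is only one, then $T$ and $T'$ have the same class. The rest of the cycle has length $2$ if they have the same name. Otherwise it passes through some $z_i$ and has length $2m+2$. In both cases, (ii) shows that the cycle has length at least $2\rho+2t+3$. In case (a), this length is also even, since $T$ and $T'$ have the same color. So the girth is at least $4t+4$ in case (a), and at least $4t+1$ in case (b).

For a hub $u$, let $Q_u$ be the tree formed by $u$ and the tiles joined to it. For a class $i$, let $Q_i$ be the tree formed by the component of $F$ containing $z_i$ and the high vertices of all tiles of class $i$. These trees have radius at most $\rho+1$. The girth is at least $4\rho+4$, so they are isometric.

In case (b), one further change raises the girth to $4t+2$. Exchange black and white in the copies $R_{w'l}$ with $l>\delta$. Each hub $u$ is then adjacent to at least $\delta$ centers of each color. Add a new neighbor $u'$ of $u$, and transfer to $u'$ the edges from $u$ to black centers. All degrees are still at least $\delta$. Coloring each $u$ black, and each $u'$ and $z_i$ white, shows that the graph is bipartite. Call an edge \emph{old} if it is not of the form $uu'$. Contracting the edges $uu'$ recovers the previous graph, so every cycle has at least $4t+1$ old edges. Thus the girth is at least $4t+2$.

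We make the same change in the trees $Q_u$ and $Q_i$. A path in one of these trees then has at most $2t$ old edges and at most $2t+2$ edges in all. By parity, a shorter path with the same ends would have at most $2t$ edges, and the union of the two paths would contain a cycle with at most $4t$ old edges. So the trees remain isometric.

\medskip
\emph{The strategy.} Let $G$ be a component of the graph just constructed. By Lemma \ref{lem:guard}, $K'$ cops can permanently guard all of the trees $Q_i$ in $G$. The robber is then confined to the low vertices of a single copy $R_w$, which we identify with $R$. To \emph{guard a name} $\nu$ means to guard $Q_u$, where $u$ is the hub that serves the tiles named $\nu$ in $R_w$.

We show that, for $j=1,\dots,J+1$ in turn, another $B'$ cops can either capture the robber or reach the following position: the robber is in a component $X_j$ of $L_j$, and the guarded names are exactly the names of the tiles of label less than $j$ that have a neighbor in $X_j$. In this position the robber cannot leave $X_j$, because every neighbor of $X_j$ outside $X_j$ is high or lies in such a tile.

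For $j=1$, there is nothing to do. Given the position for some $j\le J$, we send free cops to guard the remaining names of tiles of label at most $j$ that meet $X_j$ or have a neighbor in $X_j$. By (iii), at most $B'$ cops are then guarding names. Once they are in place, the robber must avoid the tiles of label $j$, so he is in a component $X_{j+1}\subseteq X_j$ of $L_{j+1}$. Every tile of label at most $j$ with a neighbor in $X_{j+1}$ has its name guarded. We keep the cops who guard these names and release the others. This is the position for $j+1$.

Finally, $L_{J+1}$ lies in the unmarked tiles, no two of which are adjacent. So if the robber is still free, he is confined to a subtree $X_{J+1}$ of a single tile, where one more cop captures him.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $t$ and let $m=1$. Then $M=\delta+1$, so the hypothesis of Proposition \ref{prop:cover} holds for all large $\delta$. The low vertices are the leaves of the tiles. A low path of length $t$ therefore consists of cross edges and enters $t$ tiles, which alternate in color. Hence there are no thin paths if all tiles are marked and $k=t$, or if only the white tiles are marked and $k=\lceil t/2\rceil$. In either case, \eqref{eq:K} gives
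$$K\le\beta_{t-1}=(1+o(1))\delta^{t-1}\qquad\text{and}\qquad B\le(\kappa(k)+o(1))\delta^t .$$
Applying Proposition \ref{prop:hubs}(a) to both choices, and Proposition \ref{prop:hubs}(b) to the first, we obtain
\begin{align*}
f(\delta,4t+4)&\le\bigl(\min\{2\kappa(t),\kappa(\lceil t/2\rceil)\}+o(1)\bigr)\delta^t&&(t\ge1),\\
f(\delta,4t+2)&\le(\kappa(t)+o(1))\delta^t&&(t\ge2).
\end{align*}
The function $f$ is nondecreasing in $g$, and the first bound covers all of $5\le g\le8$. So $f(\delta,g)\le(\alpha_g+o(1))\delta^t$ for every $g\ge5$. Theorem \ref{thm:lower} gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
It suffices to bound $f(\delta,4t+4)$. Since $f$ is nondecreasing in $\delta$, Theorem \ref{thm:sharp} settles any finite set of values of $t$. We may therefore assume that $t$ exceeds a large absolute constant. Let $\rho=t$, mark all tiles, and take $m=k=\lfloor t/20\rfloor$. For every $q\ge2$, we have
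$$M^{1/3}\ge q^{m/3}\ge2^{m/3-1}q\ge7t\ln q,$$
so Proposition \ref{prop:hubs} applies.

We count the thin paths that start at a given vertex. There are at most $\beta_{m-1}\le3q^m$ choices for the part before the last $t-m+1$ edges. Each of these last edges is a cross edge, a step up in height, or a step down. Within a tile, a step down is never followed by a step up, and cross edges join vertices of height $0$. As the final edge is a cross edge, the positions of the cross edges determine which of the other steps go up and which go down. There are fewer than $k$ cross edges. The steps down outnumber the steps up by the starting height, which is at most $m-1$, so there are at most $t/2$ steps down. A cross edge or a step down can be chosen in at most $q$ ways, and a step up in only one. Since $(20e)^{1/20}<2^{0.3}$,
$$\theta\le3q^m\,q^{t/2+k}\sum_{n\le t/20}\binom tn\le3q^{0.6t}(20e)^{t/20}\le3q^{0.9t}\le3q^{t-m}.$$
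By \eqref{eq:K}, we have $K\le6q^{t-m}$, and so $KM\le18q^t$. Using $\kappa(k)\le\frac1k$ and $M\ge2^m$, we conclude that
$$f(\delta,4t+4)\le3K+2B\le18q^t\Bigl(\frac2k+11\cdot2^{-m/9}\Bigr)=O\Bigl(\frac{q^t}{t}\Bigr),$$
with an absolute implied constant.
\end{proof}

\section{Conclusion}

The least cop number of a graph with girth at least $g$ and minimum degree at least $\delta$ has order $\frac1t(\delta-1)^t$ for all $\delta\ge3$ and $g\ge5$. For each fixed girth, the bound of Theorem \ref{thm:lower} is asymptotically exact.

Our extremal graphs have minimum degree exactly $\delta$, but they are far from regular, and the construction depends on the large degrees of the hubs. For regular graphs, the optimal coefficient of $g$ in the exponent lies between $\frac14$ and $\frac38$ by \cite{BHMS}, and our method does not narrow this range. It would be interesting to know whether regular graphs can also attain $\frac14$.

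\begin{thebibliography}{99}

\bibitem{AF} M. Aigner and M. Fromme. A game of cops and robbers. \emph{Discrete Appl. Math.}, 8:1--11, 1984.

\bibitem{AS} N. Alon and J. H. Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

\bibitem{Ball} T. Ball, R. W. Bell, J. Guzman, M. Hanson-Colvin, and N. Schonsheck. On the cop number of generalized Petersen graphs. \emph{Discrete Math.}, 340:1381--1388, 2017. arXiv:1509.04696.

\bibitem{BHMS} P. Bradshaw, S. A. Hosseini, B. Mohar, and L. Stacho. On the cop number of graphs of high girth. \emph{J. Graph Theory}, 102(1):15--34, 2023. arXiv:2005.10849.

\bibitem{Clow} A. Clow. Graphs with large girth and small cop number. arXiv:2306.00220, 2023.

\bibitem{Erde} J. Erde. A proof of the weak Meyniel Conjecture. arXiv:2611.36721, 2026.

\bibitem{Frankl} P. Frankl. Cops and robbers in graphs with large girth and Cayley graphs. \emph{Discrete Appl. Math.}, 17:301--305, 1987.

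\bibitem{GT} J. L. Gross and T. W. Tucker. Generating all graph coverings by permutation voltage assignments. \emph{Discrete Math.}, 18:273--283, 1977.

\bibitem{Hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Leighton} F. T. Leighton. Finite common coverings of graphs. \emph{J. Combin. Theory Ser. B}, 33:231--238, 1982.

\bibitem{Miller} J. S. Miller. Two notes on subshifts. \emph{Proc. Amer. Math. Soc.}, 140:1617--1622, 2012.

\bibitem{NW} R. Nowakowski and P. Winkler. Vertex-to-vertex pursuit in a graph. \emph{Discrete Math.}, 43:235--239, 1983.

\bibitem{Quilliot} A. Quilliot. \emph{Jeux et points fixes sur les graphes}. Th\`ese de 3\`eme cycle, Universit\'e de Paris VI, 1978.

\end{thebibliography}

\end{document}
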